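\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\def\E{{\rm E}}
\def\F{{\rm F}}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\bP{\mathbb P}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\sfP{{\mathsf P}}
\def\de{\delta}
\def\De{\Delta}
\def\ep{\varepsilon}
\def\ga{\gamma}
\def\la{\lambda}
\def\om{\omega}
\def\Om{\Omega}
\def\si{\sigma}
\def\bb{\backslash}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{A short proof of the local relative trace formula for $PGL(2)$}
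\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the local relative trace formula of P.~Delorme and P.~Harinck for
$G:=PGL(2,\E)$ and $H:=PGL(2,\F)$, where $\E/\F$ is an unramified quadratic extension of
$p$-adic fields, $p\neq 2$. Both sides are derived directly from the Plancherel formula and the
Weyl integration formula. On the spectral side, a three-term recurrence for the truncation
functions replaces the invariance of regularized periods and the classification of distinguished
principal series. On the geometric side, the triangle inequality and dominated convergence replace
the general theory of truncation.
\end{abstract}

\section{Introduction}

Let $\F$ be a non archimedean local field of characteristic $0$ and odd residual characteristic,
and let $\E$ be its unramified quadratic extension. We set $G:=PGL(2,\E)$ and $H:=PGL(2,\F)$. To
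$f=f_1\otimes f_2$, with $f_1,f_2\in C_c^\infty(G)$, one attaches the truncated kernel
\begin{equation}\label{Kn}
K^n(f):=\int_{H\times H}\Big(\int_G f_1(x^{-1}gy)f_2(g)\,dg\Big)u_n(x)u_n(y)\,dx\,dy,
\end{equation}
where $u_n$ is the characteristic function of the ball of radius $n$ in $H$. Building on the work
of J.~Arthur \cite{Ar} and B.~Feigon \cite{F}, P.~Delorme and P.~Harinck \cite{DH} showed that
$K^n(f)$ is asymptotic to an affine function of $n$, whose two coefficients have both a spectral
and a geometric expression. The resulting pair of identities is their main theorem
(\cite{DH} Theorem 8.1). The purpose of this paper is to prove it in a simpler way.
\medskip

In \cite{DH}, the spectral expansion rests on the behavior of Feigon's regularized periods and of
the normalized $C$-functions. To control it, the authors use a theorem of V.~Heiermann on
asymptotics of coefficients, prove that the periods are $H$-invariant by meromorphic continuation
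in three variables, and then apply the description of distinguished principal series given in
\cite{JLR} and results of A.~Silberger on residues of $C$-functions. The geometric expansion is not
proved in \cite{DH}. It is deduced from the main theorem of the long article \cite{DHSo}, which
adapts to a double truncation Arthur's theory of orthogonal sets and his estimates of weight
functions.
\medskip

None of these results is used below. We take for granted the Plancherel formula for $G$, with the
standard facts which accompany it (cf. section \ref{sEis}), and the Weyl integration formula of
C.~Rader and S.~Rallis (cf. (\ref{Weyl})), which defines the constants in the statement. The
simplification comes from two observations.

The first one is that the Hecke operator $T$ of $H$ satisfies $T*u_n=u_{n+1}+qu_{n-1}$. A
regularized period is the constant term in $n$ of a truncated period, so $T$ multiplies it by
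$q+1$. On the other hand, $T$ acts with another eigenvalue on the restriction of a principal
series to $\bP^1(\F)$, the closed orbit of $H$ in $\bP^1(\E)$. It is therefore enough to compute
the period on vectors supported in the open orbit, and there it is the integral of a compactly
supported function (cf. Proposition \ref{vanish}).

The second one is that the weight attached to the split torus differs from $2n+1$ by a quantity
which the triangle inequality bounds independently of $n$. Hence we need only the pointwise limit
of this difference, and no estimate of the rate of convergence (cf. Lemma \ref{weight} and Theorem
\ref{GS}).
\medskip

The remaining ingredients have the following origin. The truncation and the regularized periods
come from \cite{Ar} and \cite{F}, and the shift of contour in section \ref{sSpec} is that of
(\cite{DH} section 6). Lemma \ref{asymp} is the rank one case of the formula of Harish-Chandra and
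Casselman for constant terms. The recurrence for $T$ is classical (cf. \cite{Se} II.1.1), as are
the use of the two orbits in $\bP^1(\E)$ and the matrix model of $H\bb G$ in questions of
distinction (cf. \cite{JL}, \cite{Ha}, \cite{JLR}). The volume estimate of Lemma \ref{bounds}
amounts to Harish-Chandra's bound for orbital integrals on $\mathfrak{sl}(2)$. Dominated convergence
is used to exchange weights in R.~Kottwitz's account \cite{Ko} of the local trace formula on a Lie
algebra.

The two expansions are Theorems \ref{SS} and \ref{GS}, and the trace formula is Theorem
\ref{LRTF}. Numbered references to \cite{DH} and \cite{DHSo} are to the arXiv versions. A misprint
in the statement of \cite{DH} is discussed in the final Remark.

\section{Notation}\label{sNot}

Let $q$ be the cardinality of the residue field of $\F$, let $\om$ be a uniformizer of $\F$, and let
$\val$ be the valuation of $\E$ with $\val(\om)=1$. Thus $|x|_\F=q^{-\val(x)}$ and
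$|x|_\E=q^{-2\val(x)}$. The valuation of a matrix is the least valuation of its entries. We write
$\si$ for the conjugation of $\E/\F$ and $\E^1$ for the kernel of the norm. The rings of integers
satisfy $\cO_\E=\cO_\F\oplus\iota\cO_\F$, where $\iota$ is a unit such that $\si(\iota)=-\iota$.

Let $K:=PGL(2,\cO_\E)$ and, for $r\geq1$, let $J_r$ be its principal congruence subgroup of level
$\om^r$. Let $M$, $P$ and $\bar P$ be the diagonal, upper triangular and lower triangular subgroups
of $G$, and let $\de_P$ be the modular function of $P$. A subscript $H$ denotes intersection with
$H$. We identify $\E^\times$ with $M$ by $t\mapsto\diag(t,1)$, and we set
$$a:=\begin{pmatrix}\om&0\\0&1\end{pmatrix},\quad
\nu(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\bar\nu(x):=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
w:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

Integrals over $K$ and $K_H$ are taken for the probability measures. The measures on $H$ and $M_H$
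give volume $1$ to $K_H$ and $\cO_\F^\times$, and those on $G$ and $\E$ give volume
$(1+q^{-2})^{-1}$ to $K$ and $\cO_\E$. These are the measures with which the formulas of \cite{DH}
are computed. The factors $d(\de)$ appearing there are equal to $1$.
\medskip

For $g\in G$, the integer $\ell(g):=\val(\det g)-2\val(g)$ does not depend on the lift of $g$ to
$GL(2,\E)$. The function $\ell$ is $K$-biinvariant, and
$$\ell(a^j)=|j|,\qquad \ell(g^{-1})=\ell(g),\qquad \ell(gg')\leq\ell(g)+\ell(g').$$
The set $H/K_H$ is the set of vertices of a $(q+1)$-regular tree, in which $\ell(h)$ is the distance
from $K_H$ to $hK_H$. In particular, $\vol(K_Ha^jK_H)=(1+q^{-1})q^j$ for $j\geq1$. Let $u_n$ and $T$ be
the characteristic functions of $\{h\in H;\ \ell(h)\leq n\}$ and $\{h\in H;\ \ell(h)=1\}$. For
$n\geq 1$, a vertex has $q+1$ neighbors in the ball of radius $n$ if its distance to the center is
less than $n$, one neighbor if this distance is $n$ or $n+1$, and none otherwise. Hence
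\begin{equation}\label{rec}
u_n*T=T*u_n=u_{n+1}+qu_{n-1},\qquad n\geq1.
\end{equation}

For $x\in H$, we write $x=m\nu(b)k=m'\bar\nu(b')k'$ with $m,m'\in M_H$, $b,b'\in\F$ and $k,k'\in K_H$,
and we set $h_P(x):=\val(m)$ and $h_{\bar P}(x):=\val(m')$, where $m$ and $m'$ are viewed in
$\F^\times$. For $x_1,y_1,x_2,y_2\in H$, we define
\begin{align*}
U_n(x_1,y_1,x_2,y_2)&:=\int_{M_H}u_n(x_1^{-1}my_1)\,u_n(x_2^{-1}my_2)\,dm,\\
v_M^0(x_1,y_1,x_2,y_2)&:=\min_{i=1,2}\big(h_{\bar P}(x_i)-h_P(y_i)\big)
+\min_{i=1,2}\big(h_{\bar P}(y_i)-h_P(x_i)\big).
\end{align*}

\begin{lem}\label{weight}
Fix $x_1,y_1,x_2,y_2\in H$. Then $|U_n-(2n+1)|\leq 2\max_i(\ell(x_i)+\ell(y_i))$ for all $n$, and
$U_n=2n+1+v_M^0$ for $n$ large.
\end{lem}

\begin{proof}
Let $L$ be the maximum in the statement and let $m\in M_H\simeq\F^\times$ have valuation $j$. By the
triangle inequality, $\ell(x_i^{-1}my_i)$ differs from $|j|$ by at most $L$. So the integrand is $1$
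for $|j|\leq n-L$ and $0$ for $|j|>n+L$, which gives the inequality.

For $b,c$ fixed and $t$ small, the matrix
$\bar\nu(c)\diag(t,1)\nu(b)=\left(\begin{smallmatrix}t&tb\\ ct&1+ctb\end{smallmatrix}\right)$ has
valuation $0$ and determinant $t$. Hence $\ell(x_i^{-1}my_i)=j+h_P(y_i)-h_{\bar P}(x_i)$ for $j\gg0$.
Taking inverses, we get $\ell(x_i^{-1}my_i)=-j+h_P(x_i)-h_{\bar P}(y_i)$ for $j\ll0$. Thus, for $n$
large, the integrand is the characteristic function of
$$-n-\min_i\big(h_{\bar P}(y_i)-h_P(x_i)\big)\leq j\leq n+\min_i\big(h_{\bar P}(x_i)-h_P(y_i)\big),$$
and the second assertion follows.
\end{proof}

\section{Plancherel formula and Eisenstein integrals}\label{sEis}

Let $\widehat M_2$ be the set of unitary characters $\de$ of $\E^\times$ with $\de(\om)=1$, and let
$\cO$ be the unit circle. For $\de\in\widehat M_2$ and $z\in\C^*$, we set
$\de_z(t):=\de(t)z^{\val(t)}$. We consider the normalized induced representations
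$\pi_z:=i_P^G\de_z$ and $\check\pi_z:=i_P^G\de_z^{-1}$, which are in duality by
$$\langle v,\check v\rangle:=\int_Kv(k)\check v(k)\,dk=\int_\E v(\bar\nu(x))\check v(\bar\nu(x))\,dx.$$
By restriction to $K$, induced representations are realized on subspaces of $L^2(K)$ which do not
depend on $z$. The intertwining operator $A_z$ from $\pi_z$ to $i_{\bar P}^G\de_z$ is the rational
continuation of $(A_zv)(g):=\int_\E v(\bar\nu(x)g)\,dx$, $|z|<1$. Replacing $(\de,z)$ by
$(\de^{-1},z^{-1})$, we get an operator $\check A_z$ from $\check\pi_z$ to $i_{\bar P}^G\de_z^{-1}$.
Let $\cE_2(G)$ be the discrete series of $G$, and let $d(\tau)$ be the formal degree of
$\tau\in\cE_2(G)$. We use the following results of Harish-Chandra.

\begin{enumerate}
\item[(A)] (\cite{W} Lemmes V.2.1 and V.2.2.) There is a rational function $\mu(\de_z)$ of $z$,
regular and nonnegative on $\cO$, such that $\mu(\de_z)^{1/2}A_z$ and $\mu(\de_z)^{1/2}\check A_z$ are
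unitary for all but finitely many $z\in\cO$.
\item[(B)] (\cite{W} Th\'eor\`emes VIII.1.1 and VIII.1.2.) For each $r$, only finitely many $\tau$
and $\de$ give representations with nonzero $J_r$-fixed vectors. For $\phi,\psi\in C_c^\infty(G)$,
$$\int_G\phi\,\overline\psi\,dg=\sum_{\tau\in\cE_2(G)}d(\tau)\tr\big(\tau(\phi)\tau(\psi)^*\big)
+\frac1{4i\pi}\sum_{\de\in\widehat M_2}\int_\cO\tr\big(\pi_z(\phi)\pi_z(\psi)^*\big)\mu(\de_z)\frac{dz}z.$$
\item[(C)] (\cite{W} Lemme II.1.1 and Corollaire III.1.2.) Every smooth matrix coefficient of
$\tau\in\cE_2(G)$ is $O\big(q^{-\ell(g)}(1+\ell(g))^{-2}\big)$. In particular, it is integrable on $H$.
\end{enumerate}

Let $\Pi_z$ be the representation $\pi_z\otimes i_{\bar P}^G\de_z^{-1}$ of $G\times G$. The normalized
Eisenstein integral is the linear map defined on its space by
$$E^0(\de_z,v\otimes v')(g):=\langle\pi_z(g)v,\check A_z^{-1}v'\rangle.$$
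Let $\xi(v):=\int_{K_H}v(k)\,dk$. We define two linear forms on the same space by
\begin{equation}\label{defC}
\begin{aligned}
C(1,\de_z)(v\otimes v')&:=(1+q^{-1})\,\xi(v)\,\xi(v'),\\
C(w,\de_z)(v\otimes v')&:=(1+q^{-1})\,\xi(A_zv)\,\xi(\check A_z^{-1}v').
\end{aligned}
\end{equation}
They are the forms so denoted in \cite{DH}. Indeed, the normalized $C$-functions are the identity and
$\la(w)A_z\otimes\la(w)\check A_z^{-1}$, where $\la(w)$ is the left translation by $w$, and
$\xi\circ\la(w)=\xi$ because $w\in K_H$.

By (A), the operators $\check A_z^{-1}$ and $A_z\otimes\check A_z^{-1}$ have norms $\mu(\de_z)^{1/2}$ and
$1$ at almost every point of $\cO$. A rational function which is bounded on $\cO$ has no pole there. So
$E^0(\de_z,\cdot)$, $C(1,\de_z)$ and $C(w,\de_z)$ are rational in $z$ and regular on $\cO$.

\begin{lem}\label{asymp}
\begin{enumerate}
\item Let $v$ and $\check v$ be $J_r$-fixed vectors of $\pi_z$ and $\check\pi_z$. For $z^2\neq1$ and
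$j\geq2r$, we have
$$q^j\langle\pi_z(a^j)v,\check v\rangle=z^j\,v(1)\,(\check A_z\check v)(1)+z^{-j}\,(A_zv)(w)\,\check v(w).$$
\item If $\de^2=1$, then $E^0(\de_z,\cdot)$ vanishes at $z=1$.
\end{enumerate}
\end{lem}

\begin{proof}
From $\bar\nu(x)=\left(\begin{smallmatrix}x^{-1}&1\\0&x\end{smallmatrix}\right)\bar\nu(-x^{-1})w$, we get
\begin{equation}\label{chart}
v(\bar\nu(x))=\de_z(x)^{-2}|x|_\E^{-1}\,v(\bar\nu(-x^{-1})w),
\end{equation}
and the last factor is $v(w)$ if $\val(x)\leq-r$. Likewise, with $e(x):=\de_z(x)^2|x|_\E^{-1}$, we have
$\check v(\bar\nu(x))=e(x)\check v(w)$ if $\val(x)\leq-r$. If $\val(x)>-r$, then
$v(\bar\nu(\om^jx))=v(1)$. Therefore
\begin{equation}\label{product}
\big(v(\bar\nu(\om^jx))-v(1)\big)\big(\check v(\bar\nu(x))-e(x)\check v(w)\big)=0,\qquad x\in\E^\times.
\end{equation}

Let $\phi$ be one of the four terms obtained by expanding this product, and let $c_i$ be its integral over
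$\val(x)=i$. As $z^2\neq1$, each tail of $(c_i)_{i\in\Z}$ is a geometric sequence with ratio different
from $1$. We set $\int^*\phi:=\sum_ic_i$, the tails being summed by the rule
$\sum_{i\geq0}\rho^i=(1-\rho)^{-1}$. This operation is linear, agrees with the integral on integrable
functions, and is compatible with the substitutions $x\mapsto\om x$ and $x\mapsto-x^{-1}$. It gives
the continuation of the intertwining integrals. Moreover $\int^*e=0$, since in that case
$c_i=c_0z^{2i}$ for all $i\in\Z$. Applying it to (\ref{product}), we find
$$\int_\E v(\bar\nu(\om^jx))\check v(\bar\nu(x))\,dx
=v(1)(\check A_z\check v)(1)+z^{-2j}\check v(w)\int^*e(x)v(\bar\nu(x))\,dx.$$
By (\ref{chart}) and the substitution $x\mapsto-x^{-1}$, the last integral is $(A_zv)(w)$. Since
$v(\bar\nu(x)a^j)=(z/q)^jv(\bar\nu(\om^jx))$, this proves {\it 1}.

If $\de^2=1$ and $v(w)\neq0$, then (\ref{chart}) shows that $(A_zv)(1)$ is the sum of a Laurent
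polynomial and a nonzero multiple of $z^{2r}/(1-z^2)$. So $A_z$ has a pole at $z=1$. By (A),
$\mu(\de_z)$ vanishes at $z=1$, and then so does $\check A_z^{-1}$. This proves {\it 2}.
\end{proof}

\section{The truncated kernel}

From now on, we fix $f=f_1\otimes f_2$ and a subgroup $J=J_r$ under which $f_1$ and $f_2$ are
biinvariant. Let $\Pi$ be one of the representations $\tau\otimes\check\tau$ or $\Pi_z$. The generalized
matrix coefficient of two linear forms $\eta,\eta'$ on its space is
$$m_{\eta,\eta'}(f):=\sum_\Psi\eta(\Pi(f)\Psi)\,\overline{\eta'(\Psi)},$$
where $\Psi$ runs through any orthonormal basis of the finite dimensional space of $J\times J$-fixed
vectors. The truncated periods are the linear forms
$$P^n_\tau(v\otimes\check v):=\int_H\langle\tau(h)v,\check v\rangle u_n(h)\,dh,\qquad
P^n_{\de_z}(\Psi):=\int_HE^0(\de_z,\Psi)(h)u_n(h)\,dh.$$

\begin{lem}\label{Parseval}
We have, with finitely many nonzero terms,
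$$K^n(f)=\sum_{\tau\in\cE_2(G)}d(\tau)\,m_{P^n_\tau,P^n_\tau}(f)
+\frac1{4i\pi}\sum_{\de\in\widehat M_2}\int_\cO m_{P^n_{\de_z},P^n_{\de_z}}(f)\frac{dz}z.$$
\end{lem}

\begin{proof}
We view $u_n$ as the measure $u_n(h)dh$ on $G$. Let $e_J$ be the Haar probability measure of $J$ and let
$\check f_2(g):=f_2(g^{-1})$. Set $\phi:=\check f_2*u_n*f_1$ and $\psi:=e_J*u_n*e_J$. By (\ref{Kn}),
$K^n(f)=\int_H\phi\,u_n\,dh=\int_G\phi\,\overline\psi\,dg$. We apply (B). For $\pi=\tau$ or $\pi_z$,
$$\tr\big(\pi(\phi)\pi(\psi)^*\big)=\sum_{v,\check v}
\langle\pi(u_n)\pi(f_1)v,\check\pi(f_2)\check v\rangle\,\overline{\langle\pi(u_n)v,\check v\rangle},$$
where $v$ and $\check v$ run through orthonormal bases of $J$-fixed vectors. For $\pi=\tau$, this is
$m_{P^n_\tau,P^n_\tau}(f)$. For $\pi=\pi_z$, its product with $\mu(\de_z)$ is
$m_{P^n_{\de_z},P^n_{\de_z}}(f)$, computed in the basis $\mu(\de_z)^{1/2}\,v\otimes\check A_z\check v$,
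which is orthonormal by (A).
\end{proof}

\section{Regularized periods}

Let $\Psi$ be fixed by $J_r\times J_r$ for some $r$. As $J_r$ is normal in $K$, Lemma \ref{asymp} applies
to the translates of $J_r$-fixed vectors by $K_H$. Averaging over these translates, we obtain
\begin{equation}\label{shell}
\int_{K_Ha^jK_H}E^0(\de_z,\Psi)(h)\,dh=z^jC(1,\de_z)(\Psi)+z^{-j}C(w,\de_z)(\Psi),\qquad j\geq2r.
\end{equation}
By continuity, this holds for all $z\in\cO$. It follows that $\int_HE^0(\de_z,\Psi)(h)\,t^{\ell(h)}dh$
converges for small $t$ and is rational in $t$. The regularized normalized period $P_{\de_z}(\Psi)$ of
\cite{F} and \cite{DH} is, by definition, its value at $t=1$. Summing two geometric series, we get
\begin{equation}\label{PnP}
P^n_{\de_z}(\Psi)=P_{\de_z}(\Psi)+\frac{z^{n+1}}{z-1}\,C(1,\de_z)(\Psi)+\frac{z^{-n}}{1-z}\,C(w,\de_z)(\Psi),
\qquad n\geq2r.
\end{equation}
The left hand side is rational and regular on $\cO$. So $P_{\de_z}$ is rational, its only possible pole
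on $\cO$ is a simple pole at $z=1$, and
\begin{equation}\label{residue}
\mathop{\rm Res}_{z=1}P_{\de_z}=C(w,\de)-C(1,\de).
\end{equation}

\begin{prop}\label{vanish}
If $\de_{|\E^1}\neq1$, then $P_{\de_z}=0$.
\end{prop}

\begin{proof}
By rationality, we may assume that $z\in\cO$, that $z^2\neq1$ and that $\check A_z$ is invertible. Let $v$
and $\check v$ be vectors of $\pi_z$ and $\check\pi_z$. By (\ref{PnP}), the sequence
$b_n(v,\check v):=\langle\pi_z(u_n)v,\check v\rangle$ is, for $n$ large, a combination of the linearly
independent sequences $1$, $z^n$ and $z^{-n}$. Its constant term is
$B(v,\check v):=P_{\de_z}(v\otimes\check A_z\check v)$, and we have to show that it is zero.

Applying $u_0$ to $v$ or to $\check v$ does not change $b_n$. By (\ref{rec}), applying $T$ replaces $b_n$
by $b_{n+1}+qb_{n-1}$, hence multiplies $B$ by $q+1$. Thus the vectors
$$v_1:=\pi_z\big(T-(z+qz^{-1})u_0\big)v,\qquad
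\check v_1:=\check\pi_z\big(T-(z^{-1}+qz)u_0\big)\check v$$
satisfy $B(v_1,\check v_1)=|q+1-z-qz^{-1}|^2B(v,\check v)$. This factor is nonzero since
${\rm Re}(z)<1$. So it suffices to prove that $b_n(v_1,\check v_1)=0$ for $n$ large.

The neighbors of the vertex $K_H$ are $a^{-1}K_H$ and the $\nu(b)aK_H$, $b\in\cO_\F/\om\cO_\F$. With
$v_0:=\pi_z(u_0)v$, we deduce that
$$(\pi_z(T)v)(1)=\sum_bv_0(\nu(b)a)+v_0(a^{-1})=(z+qz^{-1})v_0(1).$$
Hence $v_1(1)=0$. As $v_1$ is $K_H$-fixed, it vanishes on $PK_H$, and the same holds for $\check v_1$.

The last row of a matrix identifies $P\bb G$ with $\bP^1(\E)$ and $P\bb PK_H$ with $\bP^1(\F)$. The
supports of $v_1$ and $\check v_1$ are thus compact subsets of $\bP^1(\E)-\bP^1(\F)$. This open set consists
of the lines spanned by the pairs $(x,y)$ which are bases of $\E$ over $\F$. The group $H$ acts on it
transitively, with compact stabilizers isomorphic to $\E^\times/\F^\times$, hence properly. Therefore
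$(k,h)\mapsto\check v_1(k)v_1(kh)$ has compact support in $K\times H$ and, for $n$ large,
$$b_n(v_1,\check v_1)=\int_K\check v_1(k)\int_Hv_1(kh)\,dh\,dk.$$
Let $k\in K$ be outside $PK_H$, with last row $(x,y)$. For $t\in\E^\times$, we define $h_t\in GL(2,\F)$ by
$(x,y)h_t=(tx,ty)$. Then $kh_tk^{-1}$ is upper triangular with diagonal $(\si(t),t)$, so that
$v_1(kh_th)=\de(\si(t)/t)\,v_1(kh)$. By Hilbert's Theorem 90, we can choose $t$ such that
$\de(\si(t)/t)\neq1$. Hence the inner integral is zero.
\end{proof}

\begin{cor}\label{sign}
\begin{enumerate}
\item If $\de_{|\F^\times}\neq1$, then $C(1,\de_z)=C(w,\de_z)=0$.
\item We have $C(w,\de)=\ep\,C(1,\de)$, where $\ep:=-1$ if $\de_{|\E^1}=1$ and $\ep:=1$ otherwise.
\end{enumerate}
\end{cor}

\begin{proof}
If $\de_{|\F^\times}\neq1$, then $\de$ is nontrivial on $\cO_\F^\times=M\cap K_H$, and the integrals $\xi$
in (\ref{defC}) vanish. This gives {\it 1}, and {\it 2} for such $\de$. If $\de_{|\E^1}\neq1$, then {\it 2}
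follows from (\ref{residue}) and Proposition \ref{vanish}. In the remaining case,
$\de(t)^2=\de(t\si(t))\de(t/\si(t))=1$ for all $t$. By Lemma \ref{asymp}, the left hand side of
(\ref{shell}) is then zero at $z=1$.
\end{proof}

\section{Spectral side}\label{sSpec}

For $\tau\in\cE_2(G)$, we set $P_\tau(v\otimes\check v):=\int_H\langle\tau(h)v,\check v\rangle\,dh$, which
converges by (C). If $\eta_z$ and $\eta'_z$ are linear forms on the space of $\Pi_z$ which are rational in
$z$, then
$$[\eta,\eta'](z):=m_{\eta_z,\eta'_{\bar z^{-1}}}(f)
=\sum_\Psi\eta_z(\Pi_z(f)\Psi)\,\overline{\eta'_{\bar z^{-1}}(\Psi)}$$
is a rational function of $z$. For a given $\de$, we abbreviate the families $P^n_{\de_z}$, $P_{\de_z}$,
$C(1,\de_z)$ and $C(w,\de_z)$ to $\sfP^n$, $\sfP$, $C_1$ and $C_w$. The functions
$$\alpha:=[C_w,C_1],\qquad\beta:=(z-1)\big([\sfP,C_1]+[C_w,\sfP]\big)$$
are regular on $\cO$. We set
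$$R_\de(f):=2i\pi\big(m_{C(1,\de),C(1,\de)}(f)-\alpha'(1)\big),\qquad
\tilde R_\de(f):=2i\pi\big(2m_{C(1,\de),C(1,\de)}(f)+\beta'(1)\big).$$
Let $\cO^-$ (resp., $\cO^+$) be a circle centered at $0$ of radius less (resp., greater) than $1$, so close
to $\cO$ that $z=1$ is the only possible pole of our functions in the closed annulus between $\cO^-$ and
$\cO^+$.

\begin{theo}\label{SS}
As $n\to+\infty$, we have
$$K^n(f)=n\sum_{\de\in\widehat M_2,\ \de_{|\F^\times}=1}m_{C(1,\de),C(1,\de)}(f)+I_{\rm spec}(f)+o(1),$$
where
\begin{equation}\label{Ispec}
\begin{aligned}
I_{\rm spec}(f):={}&\sum_{\tau\in\cE_2(G)}d(\tau)\,m_{P_\tau,P_\tau}(f)
+\frac1{4i\pi}\sum_{\de_{|\F^\times}\neq1,\ \de_{|\E^1}=1}\int_\cO[\sfP,\sfP]\frac{dz}z\\
&+\frac1{4i\pi}\sum_{\de_{|\F^\times}=1}\Big(R_\de(f)
+\int_{\cO^-}\frac{[C_1,C_1]+[C_w,C_w]}{(1-z)(1-z^{-1})}\frac{dz}z\Big)\\
&+\frac1{4i\pi}\sum_{\de_{|\F^\times}=1,\ \de_{|\E^1}=1}\Big(\tilde R_\de(f)
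+\int_{\cO^-}[\sfP,\sfP]\frac{dz}z\Big).
\end{aligned}
\end{equation}
\end{theo}

\begin{proof}
In Lemma \ref{Parseval}, only the finitely many $\tau$ and $\de$ with $J$-fixed vectors occur, and
$P^n_\tau$ tends to $P_\tau$. We fix $\de$. As $[\sfP^n,\sfP^n]$ has no pole at $z=1$, we may integrate it
over $\cO^-$ instead of $\cO$. The substitution $z\mapsto z^{-1}$ exchanges the two fractions in
(\ref{PnP}). Hence
$$[\sfP^n,\sfP^n]=\Phi+\frac{z^{-2n}\alpha-z^{-n}\beta}{(z-1)^2}+O(|z|^n)\quad\text{on }\cO^-,
\qquad\Phi:=[\sfP,\sfP]+\frac{[C_1,C_1]+[C_w,C_w]}{(1-z)(1-z^{-1})}.$$
The integral of the middle term over $\cO^+$ tends to $0$. Taking the residue at $z=1$, we obtain
$$\int_\cO[\sfP^n,\sfP^n]\frac{dz}z=\int_{\cO^-}\Phi\frac{dz}z
+2i\pi\big((2n+1)\alpha(1)-(n+1)\beta(1)-\alpha'(1)+\beta'(1)\big)+o(1).$$
Let $m_\de:=m_{C(1,\de),C(1,\de)}(f)$. By Corollary \ref{sign} and (\ref{residue}), we have
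$\alpha(1)=\ep m_\de$ and $\beta(1)=(\ep-1)m_\de+\ep(1-\ep)m_\de=2(\ep-1)m_\de$. Therefore
$$\int_\cO[\sfP^n,\sfP^n]\frac{dz}z=4i\pi n\,m_\de+R_\de(f)
+2i\pi\big((1-\ep)m_\de+\beta'(1)\big)+\int_{\cO^-}\Phi\frac{dz}z+o(1).$$
If $\de_{|\E^1}=1$, the third term is $\tilde R_\de(f)$. Otherwise $\ep=1$ and $\sfP=0$, so this term and
$[\sfP,\sfP]$ vanish. If $\de_{|\F^\times}\neq1$, then $C_1=C_w=0$, so only the integral of $[\sfP,\sfP]$
remains, and it can be taken over $\cO$ by (\ref{residue}). Summing over $\de$ gives the Theorem.
\end{proof}

\section{Geometric side}

Let $\cT_H$ be a set of representatives of the conjugacy classes of anisotropic maximal tori of $H$. For
$S_H\in\cT_H\cup\{M_H\}$, let $S\subset G$ be its group of $\E$-points and let $S_\si$ be the largest
subtorus of $S$ on which $\si$ acts by inversion. Thus $M_\si=\E^1$. The split component $A_S$ of $S_H$ is
$M_H$ if $S_H=M_H$ and is trivial otherwise. We set $X_S:=\diag(A_S)\bb(H\times H)$.

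For $g\in G$, let $p(g):=g^{-1}\si(g)$. If $p(g)\in S$, we set
$$\De_\si(g):={\det}_\F\big(1-{\rm Ad}\,p(g)\big)_{{\rm Lie}(G)/{\rm Lie}(S)},\qquad
D(g):=|\De_\si(g)|_\F^{1/4}.$$
The Weyl integration formula (\cite{RR} Theorem 3.4, written as in \cite{DHSo} 1.2 and 1.3) is the
following statement. For each $S_H$, there are a finite set $\kappa_S$ of elements $x_m\in G$, which
centralize $A_S$ and satisfy $p(x_m)\in S_\si$, and constants $c^0_{S,x_m}>0$ such that, for
$\phi\in L^1(G)$,
\begin{equation}\label{Weyl}
\int_G\phi\,dg=\sum_{S_H\in\cT_H\cup\{M_H\}}\ \sum_{x_m\in\kappa_S}c^0_{S,x_m}
\int_{S_\si}D(x_m\ga)^2\int_{X_S}\phi(y_1^{-1}x_m\ga y_2)\,d(y_1,y_2)\,d\ga.
\end{equation}
Notice that $p(x_m\ga)=p(x_m)\ga^{-2}$. We discard the finitely many $\ga$ for which $D(x_m\ga)=0$. For
$g=x_m\ga$, the orbital integrals and, when $S_H=M_H$, the weighted orbital integral are
\begin{align*}
\cM(f_i)(g)&:=D(g)\int_{X_S}f_i(x_1^{-1}gx_2)\,d(x_1,x_2),\\
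\cW\cM(f)(g)&:=D(g)^2\int_{X_M\times X_M}f_1(x_1^{-1}gx_2)f_2(y_1^{-1}gy_2)\,
v_M^0(x_1,y_1,x_2,y_2)\,d(x_1,x_2)\,d(y_1,y_2).
\end{align*}

\begin{lem}\label{bounds}
Fix $S_H$, $x_m\in\kappa_S$ and an integer $R\geq0$. For $g=x_m\ga$, let $\Om_g$ be the set of
$(x_1,x_2)\in X_S$ such that $\ell(x_1^{-1}gx_2)\leq R$. The following holds with a constant $c$ independent
of $\ga\in S_\si$.
\begin{enumerate}
\item $\Om_g$ is empty for $\ga$ outside a compact subset of $S_\si$.
\item $D(g)\vol(\Om_g)\leq c$.
\item If $S_H=M_H$, each point of $\Om_g$ has a representative such that
$\ell(x_1)+\ell(x_2)\leq c(1+|\log D(g)|)$, and this bound is an integrable function of $\ga\in M_\si$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\adj(X):=\tr(X)-X$ be the adjugate of a $2\times2$ matrix $X$. For any $g\in G$, we choose a lift to
$GL(2,\E)$ and we set $Z(g):=\om^{-\val(\det g)}\adj(g)\si(g)$. This is a lift of $p(g)$, its determinant is
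a unit, and $\val Z(g)\geq-\ell(g)$. Up to a factor in $\cO_\F^\times$, it is independent of the choice made
and it satisfies $Z(x_1^{-1}gx_2)=x_2^{-1}Z(g)x_2$ for $x_1,x_2\in H$. As $\si(Z(g))=\adj(Z(g))$, we can write
$$Z(g)=s+\iota Y,\qquad s\in\F,\quad Y\in\mathfrak{sl}(2,\F).$$
Now let $g=x_m\ga$. By the above,
\begin{equation}\label{support}
(x_1,x_2)\in\Om_g\quad\Longrightarrow\quad\val(s)\geq-R\ \text{ and }\ \val(x_2^{-1}Yx_2)\geq-R.
\end{equation}
Set $\theta:=-\det Y$. The eigenvalues of $Z(g)$ are $\la_\pm=s\pm\iota\sqrt\theta$, and $\De_\si(g)$ is the
norm from $\E$ to $\F$ of $(1-\la_+/\la_-)(1-\la_-/\la_+)=-4\iota^2\theta/\det Z(g)$. Hence
$D(g)=|\theta|_\F^{1/2}$. Moreover, write $S_H=L^\times/\F^\times$, where $L$ is a quadratic \'etale algebra
of matrices over $\F$. As $p(g)\in S$, we have $Z(g)\in L\otimes_\F\E$, and so $Y\in L$.

If $\Om_g$ is not empty, then $Z(g)$ has bounded trace and unit determinant. So $\la_\pm$ and their inverses
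are bounded, and $p(x_m)\ga^{-2}$ stays in a compact subset of $S$. This proves {\it 1}.

If $(x_1,x_2)$ and $(x_1',x_2)$ belong to $\Om_g$, then $\ell(x_1^{-1}x_1')\leq2R$. To prove {\it 2}, it
therefore suffices to show that the set of $x_2\in A_S\bb H$ allowed by (\ref{support}) has volume
$O(|\theta|_\F^{-1/2})$. We use the coordinates $x_2=a^j\nu(b)k$, with $j\in\Z$, $b\in\F$ and $k\in K_H$, in
which the measure of $H$ is a product of Haar measures.

Suppose that $S_H$ is anisotropic. Then $L$ is a field and $\theta$ is not a square in $\F$. As $q$ is odd,
Hensel's lemma gives $|\theta-y^2|_\F=\max(|\theta|_\F,|y|^2_\F)$ for $y\in\F$. Conjugating $Y$ by $H$ does not
change the volume, so we may take $Y=\left(\begin{smallmatrix}0&\theta\\1&0\end{smallmatrix}\right)$. The
upper right entry of $\nu(-b)a^{-j}Ya^j\nu(b)$ is $\om^{-j}(\theta-\om^{2j}b^2)$. Thus (\ref{support}) forces
$j\leq\val(\theta)+R$ and $|b|_\F\leq q^{(R+j)/2}$. The volume is at most
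$\sum_{j\leq\val(\theta)+R}q^{(R+j)/2}=O(|\theta|_\F^{-1/2})$.

Suppose that $S_H=M_H$. Then $Y=\diag(y,-y)$ with $|y|_\F=D(g)$, and modulo $M_H$ we may take $x_2=\nu(b)k$.
The upper right entry of $\nu(-b)Y\nu(b)$ is $2by$, so that $|b|_\F\leq q^R/D(g)$. This completes the proof of
{\it 2}. It also gives the inequality in {\it 3}, since $\ell(x_2)=2\max(0,-\val(b))$,
$\ell(x_1)\leq R+\ell(g)+\ell(x_2)$, and $M_\si$ is compact. Finally, viewing $\ga$ and $p(x_m)$ in $\E^1$, we
have $D(g)=|\ga^2-p(x_m)|_\E^{1/2}$. For $i\geq1$, the set where $D(g)\leq q^{-i}$ is contained in two cosets
of $\E^1\cap(1+\om^i\cO_\E)$, so its measure is $O(q^{-i})$. Hence $\log D(g)$ is integrable.
\end{proof}

For each $S_H$, we set
$$I_S(f):=\sum_{x_m\in\kappa_S}c^0_{S,x_m}\int_{S_\si}\cM(f_1)(x_m\ga)\,\cM(f_2)(x_m\ga)\,d\ga.$$

\begin{theo}\label{GS}
As $n\to+\infty$, we have, with absolutely convergent integrals,
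$$K^n(f)=(2n+1)I_M(f)+\sum_{S_H\in\cT_H}I_S(f)
+\sum_{x_m\in\kappa_M}c^0_{M,x_m}\int_{M_\si}\cW\cM(f)(x_m\ga)\,d\ga+o(1).$$
\end{theo}

\begin{proof}
The integral (\ref{Kn}) converges absolutely. We apply (\ref{Weyl}) to the variable $g$, we substitute
$x_1=y_1x$ and $x_2=y_2y$, and we integrate first over $\diag(A_S)$ in the variable $(x_1,x_2)$. This gives
$$K^n(f)=\sum_{S_H}\sum_{x_m\in\kappa_S}c^0_{S,x_m}\int_{S_\si\times X_S\times X_S}
\Big(\int_{A_S}u_n(x_1^{-1}my_1)\,u_n(x_2^{-1}my_2)\,dm\Big)\,d\Lambda,$$
where
$$d\Lambda:=D(x_m\ga)^2f_1(x_1^{-1}x_m\ga x_2)\,f_2(y_1^{-1}x_m\ga y_2)\,d\ga\,d(x_1,x_2)\,d(y_1,y_2).$$
We choose $R$ such that $\ell\leq R$ on the supports of $f_1$ and $f_2$. By Lemma \ref{bounds} {\it 1} and
{\it 2}, the image of $|\Lambda|$ on $S_\si$ has a bounded density with compact support. In particular,
$|\Lambda|$ is finite.

If $S_H$ is anisotropic, the inner integral lies in $[0,1]$ and tends pointwise to $1$. If $S_H=M_H$, it is
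$U_n$. By Lemma \ref{weight} and Lemma \ref{bounds} {\it 3}, the function $U_n-(2n+1)$ tends pointwise to
$v_M^0$ and, where the density of $\Lambda$ is nonzero, it is bounded by the $|\Lambda|$-integrable function
$4c(1+|\log D(x_m\ga)|)$. In both cases, we conclude by dominated convergence.
\end{proof}

\section{The local relative trace formula for $PGL(2)$}

Two affine functions of $n$ whose difference tends to $0$ are equal. Hence Theorems \ref{SS} and \ref{GS}
give the theorem of Delorme and Harinck.

\begin{theo}\label{LRTF}
Let $f_1,f_2\in C_c^\infty(G)$ and $f=f_1\otimes f_2$.
\begin{enumerate}
\item We have
$$2\sum_{x_m\in\kappa_M}c^0_{M,x_m}\int_{M_\si}\cM(f_1)(x_m\ga)\,\cM(f_2)(x_m\ga)\,d\ga
=\sum_{\de\in\widehat M_2,\ \de_{|\F^\times}=1}m_{C(1,\de),C(1,\de)}(f).$$
\item With $I_{\rm spec}(f)$ given by (\ref{Ispec}), we have
\begin{multline*}
\sum_{S_H\in\cT_H\cup\{M_H\}}\ \sum_{x_m\in\kappa_S}c^0_{S,x_m}
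\int_{S_\si}\cM(f_1)(x_m\ga)\,\cM(f_2)(x_m\ga)\,d\ga\\
+\sum_{x_m\in\kappa_M}c^0_{M,x_m}\int_{M_\si}\cW\cM(f)(x_m\ga)\,d\ga=I_{\rm spec}(f).
\end{multline*}
\end{enumerate}
\end{theo}

\noindent{\bf Remark.} In Theorems 7.3 and 8.1 of the arXiv version of \cite{DH}, the term $R_\de(f)$ is
also printed in the last sum of (\ref{Ispec}), so that it is counted twice when $\de$ is trivial on both
$\F^\times$ and $\E^1$. This is a misprint: Proposition 7.1 there, from which these theorems are read off,
gives it once.

The case $f_1=f_2=\vol(K)^{-1}{\bf 1}_K$ confirms this and provides a check on our constants. Set
$t:=q^{-1}$. Directly from the definition,
$$K^n(f)=\sum_{j=0}^n\frac{\vol(K_Ha^jK_H)^2}{\vol(Ka^jK)}=(1+t)^2n+1+t^2.$$
On the spectral side, only $\de=1$ and the spherical vector contribute. On this vector,
$$C_1=1+t,\qquad C_w=-(1+t)\frac{1-t^2z^2}{z^2-t^2},\qquad
\sfP=(1-t)\frac{(1+z)(1+tz)}{(1-z)(z-t)}.$$
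Let $\rho:=(1+t)(1+t^2)/(1-t)$. After division by $2i\pi$, the four terms in the last two lines of
(\ref{Ispec}) are $(1+t)^2-2\rho$, $0$, $4\rho$ and $(1-t)^2-2\rho$. Half their sum is $1+t^2$, as it should
be, and the first one is not zero.

\end{document}
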